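# Subblock constraints cost rate up to relative distance of order $L^{-1/2}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tandon, Kiah and Motani proved three strict inequalities between the asymptotic rates of binary codes with and without weight constraints on subblocks of length $L$. Their theorems require relative distance $\delta=O(1/L)$. We extend all three to $\delta$ of order $L^{-1/2}$, and determine the order of the gaps for $\delta\le L^{-1/2-\varepsilon}$. The proofs compare the unknown optimal rates directly. At all distances, we show that a failure of either of the first two inequalities at positive rate would give codes exponentially larger than the Gilbert–Varshamov bound. We also obtain sparse constant-weight codes that beat both the Gilbert–Varshamov and the Ericson–Zinoviev bounds.

## 1. Background

Logarithms are to base 2, and $h$ is the binary entropy function. Fix integers $0<w<L$ and a real number $0<\delta<1$. Put
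$$\omega=w/L,\qquad \bar\omega=\max(\omega,\tfrac12),\qquad D=\delta L,\qquad n=mL,\qquad d=\lfloor\delta n\rfloor .$$
We take $m$ large enough that $d\ge1$. A *code* is a subset of $\{0,1\}^n$ with pairwise Hamming distances at least $d$. Let $A(U)$ be the largest size of a code contained in $U$.

Split each word into $m$ blocks of length $L$. Let $X_m$ be the set of words in which every block has weight exactly $w$. Let $S_m$ be the set in which every block has weight at least $w$. The rates of constant subblock-composition codes and of subblock energy-constrained codes are, respectively,
$$\gamma=\limsup_{m\to\infty}\frac{\log A(X_m)}{n},\qquad \sigma=\limsup_{m\to\infty}\frac{\log A(S_m)}{n}.$$
Write $\alpha(\delta)$ for the corresponding rate of unrestricted codes, $\alpha(\delta,p)$ for codes of constant weight $\lfloor pn\rfloor$, and $\eta$ for codes of weight at least $\lfloor\omega n\rfloor$. Clearly
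$$\gamma\le\alpha(\delta,\omega),\qquad \sigma\le\eta,\qquad \gamma\le\sigma. \tag{$*$}$$

We use the following known facts [2, 3]. We have $\eta=\alpha(\delta,\bar\omega)$ and $\alpha(\delta,\frac12)=\alpha(\delta)$. The rate $\alpha(\delta,p)$ vanishes for $\delta\ge2p(1-p)$. For smaller $\delta$, the Gilbert–Varshamov (GV) bound gives
$$\alpha(\delta,p)\ge G(\delta,p):=h(p)-p\,h\Big(\frac{\delta}{2p}\Big)-(1-p)\,h\Big(\frac{\delta}{2(1-p)}\Big)>0 .$$

**Previous results.** The main result of Tandon, Kiah and Motani [1, Theorems 5–7] concerns $w=L/2$. It says that the three inequalities $(*)$ are strict for $\delta$ below explicit thresholds, which are smaller than $1/L$, $2/L$ and $1/L$ respectively. They note that the argument extends to other $w$ for sufficiently small $\delta$. They leave open whether each gap is positive whenever the larger rate is positive.

Their method compares an upper bound on the smaller rate with a lower bound on the larger one. The upper bounds were later improved in [4], and the lower bounds in [5]. In 2026 the linear programming bounds of [3] were improved [6, 7], the exponent of Delsarte's program was determined [8], and a general framework for transferring bounds between compositions was given [9]. I know of no result that proves $(*)$ strict beyond $\delta=O(1/L)$ at $w=L/2$.

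There is an obstacle to doing so by comparing bounds. No known lower bound on these rates exceeds $1-h(\delta)$, so any successful comparison would prove $\gamma<1-h(\delta)$. The Bassalygo–Elias inequality gives
$$\alpha(\delta)\le\gamma+\frac{\log L}{2L}+O(1/L).$$
For $(1+\varepsilon)/L\le\delta=o(1)$, it would follow that
$$\alpha(\delta)\le1-\Big(1-\frac1{2+2\varepsilon}-o(1)\Big)h(\delta).$$
This would improve the constant $\frac12$ in the Hamming bound $\alpha(\delta)\le1-(\frac12+o(1))h(\delta)$. No known bound does that, including those of [6–8].

## 2. Results

Let $K_p$ be a $\mathrm{Binomial}(L,p)$ random variable, and put
$$b=\Pr(K_\omega=w),\qquad \delta_0=2\omega(1-\omega)\,b .$$
By [10, Ch. 10, Lemma 7],
$$\frac1{\sqrt{8L\omega(1-\omega)}}\le b\le\frac1{\sqrt{2\pi L\omega(1-\omega)}},\qquad\text{so}\qquad \delta_0\ge\sqrt{\frac{\omega(1-\omega)}{2L}}.$$

**Theorem 1.** For all $0<z\le1$ and $y>0$,
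$$L\big(\alpha(\delta,\omega)-\gamma\big)\ge\log\frac{z^{D}}{\mathbb E\big[z^{|K_\omega-w|}\,y^{K_\omega-w}\big]},\tag{1}$$
$$L(\eta-\sigma)\ge\log\frac{z^{D}}{\mathbb E\,z^{(w-K_{\bar\omega})_+}},\tag{2}$$
$$L(\sigma-\gamma)\ge\log\frac{z^{D}\,\Pr(K_{1/2}\ge w)}{\mathbb E\,z^{|K_{1/2}-w|}}.\tag{3}$$
In particular:

- **(a)** $\gamma<\alpha(\delta,\omega)$ whenever $\delta<\delta_0$.
- **(b)** $\sigma<\eta$ whenever $\delta<\mathbb E(w-K_{\bar\omega})_+/L$. For $w\ge L/2$ this threshold equals $\delta_0/2$.
- **(c)** If $w\le L/2$, then $\gamma<\sigma$ whenever $\delta\le\frac1{9\sqrt L}-\frac1{2L}$.
- **(d)** If $w>L/2$ and $u=(1-\omega)/\omega$, then $\gamma<\sigma$ whenever $\delta<\frac{\log(1+u/4)}{L\log(8/u^2)}$.

For $w=L/2\to\infty$, the thresholds compare as follows. The middle column comes from expanding the equations that define the thresholds in [1].

| Inequality | Threshold in [1] | Threshold here |
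|---|---|---|
| $\gamma<\alpha$ | $\sim 1/L$ | $\sim1/\sqrt{2\pi L}$ |
| $\sigma<\eta$ | $\sim2/(L\log L)$ | $\sim1/\sqrt{8\pi L}$ |
| $\gamma<\sigma$ | $\sim1/L$ | $\sim1/(9\sqrt L)$ |

At $L=16$, the first threshold rises from about $0.042$ to $0.098$, and the second from about $0.009$ to $0.049$. The closed form in (c) is not optimized and improves on [1] only for large $L$. For fixed $\omega>\frac12$, part (d) has order $1/L$, whereas the bounds of [1] give order $1/(L\log L)$.

**Theorem 2 (size of the gaps).** For all $L,w,\delta$,
$$\log\frac1b-\log\big(e(1+2\delta L)\big)\le L\big(\alpha(\delta,\omega)-\gamma\big)\le\log\frac1b .\tag{4}$$
Thus, for fixed $\omega$ and $\varepsilon>0$ and as $L\to\infty$, the gap $\alpha(\delta,\omega)-\gamma$ is

- $\Theta\big(\frac{\log L}{L}\big)$ if $\delta\le L^{-1/2-\varepsilon}$;
- $(1+o(1))\frac{\log L}{2L}$ if $\delta\le L^{-1+o(1)}$.

For $w=L/2$, both statements also hold for $\sigma-\gamma$, and $\eta-\sigma=(1+o(1))/L$ whenever $\delta=o(L^{-1/2})$.

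The upper bound in (4) is the standard Bassalygo–Elias bound. The lower bounds are new.

The next two theorems cover all distances.

**Theorem 3.**

- **(a)** If $\delta<2\omega(1-\omega)$, then $2\alpha(\delta,\omega)>\gamma+G(\delta,\omega)$.
- **(b)** If $\delta<2\bar\omega(1-\bar\omega)$, then $2\eta>\sigma+G(\delta,\bar\omega)$.

So the first two inequalities in $(*)$ are strict wherever the larger rate is positive and equals its GV bound. In particular, equality in either one at $w=L/2$, for any single $L$ and $\delta<\frac12$, would imply $\alpha(\delta)>1-h(\delta)$.

**Theorem 4.** If $w<L/4$, then $\sigma\ge(1+1/L)\gamma$ for every $\delta$. Moreover, $\sigma>\gamma$ exactly when $\sigma>0$, that is, when $\delta<\frac12$.

Finally, we apply Theorem 1 to ordinary constant-weight codes. Take $L=q$, $w=1$ and $\delta=2\xi/q$, with $0<\xi<1$ fixed, and let $q\to\infty$ through squares of prime powers. The best asymptotic lower bounds I know in this regime are the GV bound,
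$$q\,G(2\xi/q,1/q)=(1-\xi)\log q+g(\xi)+o(1),\qquad g(\xi)=(1-\xi)\log e+\xi\log\xi-h(\xi),$$
and the algebraic-geometry bound of Ericson and Zinoviev [11], which is $(1-\xi)\log q-o(1)$ on the same scale. We exceed both.

**Corollary 5.** For $0<\xi<1/e$ there is a constant $J(\xi)>0$ such that $J(\xi)\ge g(\xi)+\xi$ and
$$q\,\alpha(2\xi/q,1/q)\ge(1-\xi)\log q+J(\xi)-o(1).$$

## 3. Two lemmas

Let $\mu_p$ denote the product $\mathrm{Bernoulli}(p)$ measure, on words whose length is clear from context. When $pn$ is an integer, let $V_p$ be the set of words of weight $pn$. Put
$$N(U)=\{v\in\{0,1\}^n:\operatorname{dist}(v,U)\le d-1\}.$$

Both parts of the first lemma are known. Part (i) is the Bassalygo–Elias inequality. Part (ii) holds for independent sets in any vertex-transitive graph and appears in Zhang [12, Section 2]. It lets us compare two rates without estimating either.

**Lemma 6.** Let $V$ be $\{0,1\}^n$ or $V_p$.

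1. For every $U\subseteq V$, we have $A(U)\ge A(V)\,|U|/|V|$.
2. For every code $C\subseteq V$, we have $|C|\le A(V)\,|N(C)\cap V|/|V|$.

*Proof.* Let $I$ be a largest code in $V$. Let $\pi$ be a uniformly random translation if $V$ is the cube, and a uniformly random coordinate permutation otherwise. By transitivity,
$$\mathbb E|\pi I\cap U|=A(V)\,|U|/|V|,$$
which proves (i).

The disjoint union $(\pi I\setminus N(C))\cup C$ is a code in $V$, so it has at most $|I|$ elements. Hence $|C|\le|\pi I\cap N(C)|$ for every $\pi$. Taking expectations proves (ii). ∎

The measure $\mu_p$ is constant on $V_p$, and $\mu_p(V_p)\ge1/(n+1)$. So every code $C\subseteq V$ satisfies
$$|C|\le(n+1)\,A(V)\,\mu_p\big(N(C)\cap V\big),\tag{5}$$
where either $V=V_p$, or $V$ is the cube and $p=\frac12$.

The second lemma is the usual translation argument for monotonicity of constant-weight rates; see [2, 9].

**Lemma 7.** Let $\frac12<\omega\le\omega'\le1$. Put $\tau=(\omega'-\omega)/(2\omega'-1)\in[0,\frac12)$, and let $T\sim\mu_\tau$. Then every word $x$ of weight $\omega'n$ satisfies $\Pr(x+T\in V_\omega)\ge1/(n+1)$.

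*Proof.* The weight of $x+T$ is a sum of $n$ independent Bernoulli variables. Its mean is $(\omega'-\tau(2\omega'-1))n=\omega n$, an integer. When the mean of such a sum is an integer, it is a most likely value (Darroch [13]). There are at most $n+1$ possible values. ∎

## 4. Proofs of Theorems 1 and 2

Let $k_1,\dots,k_m$ be the block weights of a word $v$. Then
$$\operatorname{dist}(v,X_m)=\sum_i|k_i-w|,\qquad \operatorname{dist}(v,S_m)=\sum_i(w-k_i)_+ .$$
Under $\mu_p$, the $k_i$ are independent copies of $K_p$. Note also that $d\le Dm$.

**Proof of (1).** If $v\in N(X_m)\cap V_\omega$, then $\sum|k_i-w|\le Dm$ and $\sum(k_i-w)=0$. The indicator of this set is therefore at most
$$z^{-Dm}\prod_i z^{|k_i-w|}y^{k_i-w}.$$
Apply (5) to a largest code in $X_m\subseteq V_\omega$. This gives
$$A(X_m)\le(n+1)\,A(V_\omega)\Big(z^{-D}\,\mathbb E\big[z^{|K_\omega-w|}y^{K_\omega-w}\big]\Big)^m .$$
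Take logarithms, divide by $m$, and take the upper limit.

**Proof of (3).** Apply both parts of Lemma 6 in the cube $V$:
$$A(S_m)\ge A(V)\Pr(K_{1/2}\ge w)^m,$$
$$A(X_m)\le A(V)\,\mu_{1/2}(N(X_m))\le A(V)\big(z^{-D}\,\mathbb E\,z^{|K_{1/2}-w|}\big)^m .$$
Dividing cancels the unknown quantity $A(V)$ and gives (3).

**Proof of (2).** As above,
$$\mu_{\bar\omega}(N(S_m))\le\big(z^{-D}\,\mathbb E\,z^{(w-K_{\bar\omega})_+}\big)^m .\tag{6}$$
If $\omega\le\frac12$, then (2) follows from (6), Lemma 6(ii) in the cube, and $\eta=\alpha(\delta)$.

Suppose $\omega>\frac12$. Choose a code $C\subseteq S_m$ of constant weight $\omega'n$ with $|C|\ge A(S_m)/(n+1)$. Necessarily $\omega'\ge\omega$. With $T$ as in Lemma 7, the code $C_T=(C+T)\cap V_\omega$ satisfies
$$\mathbb E|C_T|\ge\frac{|C|}{n+1},\qquad N(C_T)\subseteq N(S_m)+T .$$

If $Y\sim\mu_\omega$ is independent of $T$, then $Y+T\sim\mu_{\omega''}$, where $\omega''=\omega-\tau(2\omega-1)\le\omega$. The set $N(S_m)$ is closed under changing zeros to ones. Hence
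$$\mathbb E\,\mu_\omega(N(C_T))\le\Pr\big(Y+T\in N(S_m)\big)=\mu_{\omega''}(N(S_m))\le\mu_\omega(N(S_m)).$$
Apply (5) to $C_T$ and take expectations:
$$A(S_m)\le(n+1)^3A(V_\omega)\,\mu_\omega(N(S_m)).$$
Together with (6) and $\eta=\alpha(\delta,\omega)$, this proves (2).

**Proof of (a) and (b).** For a bounded random variable $F$, the function $\log(z^D/\mathbb E z^F)$ vanishes at $z=1$. Its derivative there is $(D-\mathbb EF)\log e$. If $D<\mathbb EF$, the function is therefore positive for $z$ slightly below 1.

Apply this to (1) with $y=1$, and to (2). It remains to compute the means. With $p_k=\Pr(K_\omega=k)$, we have
$$(k-w)p_k=(1-\omega)\big(kp_k-(k+1)p_{k+1}\big).$$
Summing over $k\ge w$ gives de Moivre's formula
$$\mathbb E(K_\omega-w)_+=(1-\omega)wb=L\delta_0/2 .$$
Since $\mathbb EK_\omega=w$, we get $\mathbb E(w-K_\omega)_+=L\delta_0/2$ and $\mathbb E|K_\omega-w|=L\delta_0$.

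**Proof of (c).** For $z=D/(D+1)$,
$$z^D\ge1/e,\qquad\sum_{j\in\mathbb Z}z^{|j|}=1+2D.\tag{7}$$
Every value of $K_{1/2}$ has probability at most $\sqrt{2/(\pi L)}$. Also $\Pr(K_{1/2}\ge w)\ge\frac12$. The hypothesis says that $1+2D\le2\sqrt L/9$. So the fraction in (3) is at least
$$\frac{\sqrt{\pi L/2}}{2e(1+2D)}\ge\frac{9\sqrt{\pi/2}}{4e}>1 .$$

**Proof of (d).** Here $0<u<1$ and $w\ge2$. Comparing consecutive binomial coefficients gives $\binom L{w+j}\le u^{-|j|}\binom Lw$ for every integer $j$. With $z=u^2/8$,
$$\sum_k\binom Lk z^{|k-w|}\le\frac{1+u/8}{1-u/8}\binom Lw\le\Big(1+\frac{2u}7\Big)\binom Lw .$$
On the other hand,
$$\sum_{k\ge w}\binom Lk\ge\Big(1+\frac{L-w}{w+1}\Big)\binom Lw\ge\Big(1+\frac{2u}3\Big)\binom Lw .$$
Since $(1+2u/7)(1+u/4)\le1+2u/3$, inequality (3) gives
$$L(\sigma-\gamma)\ge\log(1+u/4)-D\log(8/u^2).$$
This completes the proof of Theorem 1. ∎

**Proof of Theorem 2.** Every value of $K_\omega$ has probability at most $b$. So (1) with $y=1$, together with (7), gives the lower bound in (4).

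For the upper bounds, note first that the upper limits defining $\alpha(\delta)$ and $\alpha(\delta,\omega)$ may be taken over multiples of $L$. Indeed, by Lemma 6(i), shortening a code on fewer than $L$ coordinates costs a factor bounded independently of $n$. It does not reduce the distance.

Lemma 6(i) now gives
$$A(X_m)\ge A(V_\omega)\,\frac{\mu_\omega(X_m)}{\mu_\omega(V_\omega)}\ge A(V_\omega)\,b^m,$$
which proves (4). The two asymptotic statements follow from $\log(1/b)=\frac12\log L+O_\omega(1)$.

Now let $w=L/2$, so that $\eta=\alpha(\delta,\omega)=\alpha(\delta)$. Lemma 6(i) in the cube gives $0\le L(\eta-\sigma)\le1$. Thus $L(\sigma-\gamma)$ differs from $L(\alpha(\delta,\omega)-\gamma)$ by at most 1, which proves the claims about $\sigma-\gamma$.

Finally, suppose $D=o(\sqrt L)$. Take $z=e^{-\lambda}$ with $\lambda=\big((1+D)\sqrt L\big)^{-1/2}$. Then $\lambda\to0$, $\lambda D\to0$ and $\lambda\sqrt L\to\infty$. Hence $z^D\to1$, and
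$$\mathbb E\,z^{(w-K_{1/2})_+}\le\frac12+\frac b{1-z}=\frac12+o(1).$$
By (2), $L(\eta-\sigma)\ge1-o(1)$. ∎

## 5. Proof of Theorem 3

For larger $\delta$, the neighbourhood of the whole constrained space has almost full measure. We therefore estimate the neighbourhood of the code itself.

Fix $p$ with $\delta<2p(1-p)$, and write $G=G(\delta,p)$. Let $W$ be the memoryless channel that changes a 1 to 0 with probability $r=\delta/(2p)$, and a 0 to 1 with probability $s=\delta/(2(1-p))$. Write $QW$ for its output distribution on input distribution $Q$.

We have $\mu_pW=\mu_p$. The one-bit transition matrix has determinant $1-r-s>0$, so the map $Q\mapsto QW$ is injective. For a distribution $Q$ on $\{0,1\}^L$, define
$$B(Q)=\sum_{v\in\{0,1\}^L}\sqrt{(QW)(v)\,\mu_p(v)} .$$
This is continuous in $Q$. By Cauchy–Schwarz and injectivity,
$$B(Q)<1\quad\text{whenever }Q\ne\mu_p.\tag{8}$$

**Lemma 8.** Let $V=V_p$, or let $V$ be the cube and $p=\frac12$. Let $\mathcal C\subseteq V$ be a random code with $\Pr(x\in\mathcal C)\le M\,Q^{\otimes m}(x)$ for all $x\in V$. Then
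$$\mathbb E|\mathcal C|\le(n+1)\,A(V)\,\big(M2^{-nG}\big)^{1/2}B(Q)^m .$$

*Proof.* We first show that
$$W(v\mid x)\ge2^{nG}\mu_p(v)\qquad\text{for }x,v\in V\text{ with }\operatorname{dist}(x,v)\le\delta n.\tag{9}$$
In the cube, $r=s=\delta<\frac12$, so $W(v\mid x)\ge2^{-nh(\delta)}$. This is (9).

In $V_p$, two words at distance $2j$ satisfy
$$W(v\mid x)=(rs)^j(1-r)^{pn-j}(1-s)^{(1-p)n-j}.$$
This expression decreases in the real variable $j$, because $r+s<1$. At $j=\delta n/2$ it equals
$$2^{-n(p\,h(r)+(1-p)h(s))}=2^{nG}\mu_p(v).$$
This proves (9).

For $v\in V$, the union bound and (9) give
$$\Pr(v\in N(\mathcal C))\le M\sum_xQ^{\otimes m}(x)\frac{W(v\mid x)}{2^{nG}\mu_p(v)}=M2^{-nG}\,\frac{(QW)^{\otimes m}(v)}{\mu_p(v)} .$$
A probability is at most its square root. So, as in Gallager's form of the union bound, we may replace the right side by its square root. Multiplying by $\mu_p(v)$ and summing over $v\in V$ gives
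$$\mathbb E\,\mu_p(N(\mathcal C)\cap V)\le\big(M2^{-nG}\big)^{1/2}B(Q)^m .$$
Now take expectations in (5). ∎

Let $\Gamma$ be the group generated by permutations of the blocks and permutations of coordinates within a block. Let $\pi$ be uniform in $\Gamma$.

**Proof of (a).** Take $p=\omega$, and let $C$ be a largest code in $X_m$. Let $Q$ be uniform on the blocks of weight $w$. The group $\Gamma$ is transitive on $X_m$, so
$$\Pr(x\in\pi C)=|C|\,Q^{\otimes m}(x).$$
Lemma 8 with $V=V_\omega$ and $M=|C|$ gives the explicit inequality
$$2\alpha(\delta,\omega)\ge\gamma+G(\delta,\omega)+\frac2L\log\frac1{B(Q)} .$$
The last term is positive by (8).

**Proof of (b).** Take $p=\bar\omega$. If $\sigma=0$, the claim follows from $\eta\ge G>0$. Assume $\sigma>0$.

A $\Gamma$-orbit is determined by the empirical distribution of the block weights, so there are at most $(m+1)^{L+1}$ orbits. Along a subsequence of $m$, we can therefore choose codes $C_m$ whose rates tend to $\sigma$, each contained in a single orbit $O_m\subseteq S_m$.

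Let $P_m$ be the distribution of the first block of a uniform element of $O_m$. Then $P_m(0^L)=0$, and $P_m^{\otimes m}$ is constant on $O_m$. The standard type-class bound [14, Theorem 11.1.4], applied to the block weights, gives $P_m^{\otimes m}(O_m)\ge(m+1)^{-(L+1)}$. Hence, for every $x$,
$$\Pr(x\in\pi C_m)\le M_mP_m^{\otimes m}(x),\qquad M_m=(m+1)^{L+1}|C_m| .$$
Pass to a further subsequence on which $P_m\to P$. Then $P(0^L)=0$.

*Case $\omega\le\frac12$.* Let $V$ be the cube, and put $\mathcal C_m=\pi C_m$ and $Q_m=P_m$. The limit $Q=P$ differs from $\mu_{1/2}$.

*Case $\omega>\frac12$.* All words of $O_m$ have the same weight $\omega'_mn\ge\omega n$. Take $\tau_m$ and $T$ from Lemma 7, with $T$ independent of $\pi$. Put
$$V=V_\omega,\qquad\mathcal C_m=(\pi C_m+T)\cap V_\omega,\qquad Q_m=P_m*\mu_{\tau_m},$$
where $*$ is convolution on $\mathbb F_2^L$. Since $P_m$ converges, we have $\omega'_m\to\omega'$, $\tau_m\to\tau<\frac12$ and $Q_m\to Q=P*\mu_\tau$.

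We have $h(\omega')\ge\sigma>0$, so $\omega'<1$. Thus $\mu_{\omega'}(0^L)>0$, and $P\ne\mu_{\omega'}$. Convolution with $\mu_\tau$ is injective and sends $\mu_{\omega'}$ to $\mu_\omega$. Hence $Q\ne\mu_\omega$.

In both cases,
$$\Pr(x\in\mathcal C_m)\le M_mQ_m^{\otimes m}(x),\qquad \mathbb E|\mathcal C_m|\ge\frac{|C_m|}{n+1},\qquad Q_m\to Q\ne\mu_p .$$
Lemma 8, the continuity of $B$, and $\eta=\alpha(\delta,\bar\omega)$ give
$$2\eta\ge\sigma+G(\delta,\bar\omega)+\frac2L\log\frac1{B(Q)} .$$
Again the last term is positive by (8). ∎

## 6. Proof of Theorem 4

For a block $x$ of weight $w$, let $\phi(x,0)=x$, and let $\phi(x,1)$ be the complement of $x$. Both have weight at least $w$.

Two blocks of weight $w$ are at some distance $\ell\le2w$. Since $4w\le L-1$, we have $L-\ell\ge\ell+1$. Therefore, for bits $a,a'$,
$$\operatorname{dist}\big(\phi(x,a),\phi(x',a')\big)\ge\operatorname{dist}(x,x')+|a-a'| .$$

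View a word of $X_{k(L+1)}$ as $kL$ blocks $x_i$ followed by $kL$ bits $a_i$. Send it to $(\phi(x_i,a_i))_{i\le kL}\in S_{kL}$. This map does not decrease any distance.

Given a code in $X_m$, put $k=\lceil m/(L+1)\rceil$, pad with fixed blocks of weight $w$ to reach $k(L+1)$ blocks, and apply the map. For large $m$ we have $kL\le m$, so the image has the required distance. Since $m/(kL)\to1+1/L$, we obtain $\sigma\ge(1+1/L)\gamma$.

If $\delta<\frac12$, fix a block $x$ of weight $w$ and encode each bit $a$ of a binary GV code as $\phi(x,a)$. This gives $\sigma\ge(1-h(\delta))/L>0$, and hence $\sigma>\gamma$. If $\delta\ge\frac12$, both rates are zero. ∎

## 7. Proof of Corollary 5

For $L=q$ and $w=1$, the space $X_m$ is the $q$-ary Hamming space with all distances doubled. For square prime powers $q$, the Tsfasman–Vlăduţ–Zink bound [15] gives
$$q\gamma\ge\Big(1-\xi-\frac1{\sqrt q-1}\Big)\log q=(1-\xi)\log q-o(1).$$
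This is the construction of [11]. By the Singleton bound, $q\gamma\le(1-\xi)\log q$, so better $q$-ary codes could change only the $o(1)$ term.

Apply (1) with $D=2\xi$, $z=\sqrt a$ and $y=t/z$, where $0<a\le1$ and $t>0$. Since $|k-1|=(k-1)+2\cdot\mathbf 1_{k=0}$, the expectation in (1) equals
$$\frac1t\Big[\Big(1+\frac{t-1}q\Big)^q-(1-a)\Big(1-\frac1q\Big)^q\Big]\longrightarrow\frac{e^t-1+a}{et}.$$
So the claimed lower bound holds with
$$J(\xi)=\sup_{0<a\le1,\ t>0}\ \log\frac{e\,t\,a^\xi}{e^t-1+a}.$$

At $t=1$, the expression vanishes at $a=1$, and its derivative in $a$ there is $(\xi-1/e)\log e<0$. Hence $J(\xi)>0$.

Next take $t=2\xi$ and $a=\xi(e^t-1)/(1-\xi)$. This $a$ increases with $\xi$ and is below $0.64$ at $\xi=1/e$, so it is admissible. Substituting gives
$$J(\xi)\ge\log e+\xi\log(2\xi)-h(\xi)-(1-\xi)\log\frac{e^{2\xi}-1}{2\xi}.$$
Finally,
$$(1-\xi)\ln\frac{e^{2\xi}-1}{2\xi}=(1-\xi)\Big(\xi+\ln\frac{\sinh\xi}\xi\Big)\le(1-\xi)\Big(\xi+\frac{\xi^2}6\Big)\le\xi .$$
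Therefore $J(\xi)\ge g(\xi)+\xi$. ∎

## 8. What remains open

The question of [1] is not settled here in full. Theorem 4 settles it for $\sigma-\gamma$ when $w<L/4$. Theorem 3 settles it for the other two gaps wherever the GV bound is tight.

For $w=L/2$ and $\delta$ much larger than $L^{-1/2}$, unconditional strictness remains open. The argument for Theorem 1(a) stops exactly at $\delta_0$: for $\delta>\delta_0$, almost every word of $V_\omega$ lies in $N(X_m)$.

## References

1. A. Tandon, H. M. Kiah, M. Motani, *Bounds on the size and asymptotic rate of subblock-constrained codes*, arXiv:1701.04954.
2. C. Bachoc, V. Chandar, G. Cohen, P. Solé, A. Tchamkerten, *On bounded weight codes*, IEEE Trans. Inf. Theory 57 (2011).
3. R. J. McEliece, E. R. Rodemich, H. Rumsey, L. R. Welch, *New upper bounds on the rate of a code via the Delsarte–MacWilliams inequalities*, IEEE Trans. Inf. Theory 23 (1977).
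4. H. M. Kiah, A. Tandon, M. Motani, *Generalized sphere-packing bound for subblock-constrained codes*, arXiv:1901.00387.
5. K. Goyal, H. M. Kiah, *Evaluating the Gilbert–Varshamov bound for constrained systems*, arXiv:2402.18869.
6. OpenAI, *Ten Advances in Mathematics and Theoretical Computer Science*, Chapter 2, 2026.
7. O. Alrabiah, V. Guruswami, *Binary code rate bounds via classical–quantum channels*, arXiv:2608.09347.
8. A. Salmon, *The rate of the Delsarte bound for binary codes and spheres*, arXiv:2610.21263.
9. A. Akhiiarov, P. Boyvalenkov, D. Cherkashin, A. Raigorodskii, *Envelopes of upper bounds for nonbinary constant-weight and constant-composition codes*, arXiv:2609.23869.
10. F. J. MacWilliams, N. J. A. Sloane, *The Theory of Error-Correcting Codes*, North-Holland, 1977.
11. T. Ericson, V. A. Zinoviev, *An improvement of the Gilbert bound for constant weight codes*, IEEE Trans. Inf. Theory 33 (1987), 721–723.
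12. H. Zhang, *Primitivity and independent sets in direct products of vertex-transitive graphs*, arXiv:1007.0655.
13. J. N. Darroch, *On the distribution of the number of successes in independent trials*, Ann. Math. Statist. 35 (1964), 1317–1321.
14. T. M. Cover, J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
15. M. A. Tsfasman, S. G. Vlăduţ, T. Zink, *Modular curves, Shimura curves, and Goppa codes, better than Varshamov–Gilbert bound*, Math. Nachr. 109 (1982), 21–28.
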